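\documentclass{scrartcl}
\usepackage{tikz}
\usepackage{amsthm}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The 2-Cops-Move Cop Number of Graphs Excluding a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $2$-cops-move game of cops and robber, all but two of the cops must stand still in each turn. We prove that for every $t$, a bounded number of cops wins this game on every connected $K_t$-minor-free graph. This strengthens Andreae's theorem on the ordinary cop number. It also extends the boundedness of the $2$-cops-move cop number from the plane, projective plane, torus, and Klein bottle to every proper minor-closed class. Consequently, on any class closed under minors or under subdivision, the $2$-cops-move cop number is bounded if and only if the ordinary cop number is.
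\end{abstract}

\section{Introduction}

In the game of cops and robber, a number of cops and one robber take turns walking along the edges of a connected graph $G$, each side seeing the other at all times. The cops try to land on the robber, who tries to avoid this forever. The game goes back to Nowakowski and Winkler~\cite{NW} and to Quilliot~\cite{Q83}, who considered one cop. The least number of cops that can force a capture is the \emph{cop number} $c(G)$, a parameter due to Aigner and Fromme~\cite{AF}.

Topological restrictions keep the cop number small. Three cops suffice in the plane~\cite{AF} and on the torus~\cite{Lehner}, and $O(g)$ cops suffice in genus $g$~\cite{Q85,Schroeder,BELP}; see~\cite{BM} for a survey. More generally, Andreae~\cite{Andreae86} proved that the cop number is bounded on every class which excludes a minor. These results are obtained by guarding a family of shortest paths, and in general all the guards have to move at the same time.

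The \emph{$m$-cops-move game} of Offner and Ojakian~\cite{OO} measures how much of this simultaneous movement is needed. At most $m$ cops may move in a turn, and the number of cops needed to win is denoted by $c_m(G)$. For $m=1$, Gao and Yang~\cite{GY} found a planar graph with $c_1(G)\ge 4$. The published upper bounds on $c_1$ for surfaces and for excluded minors come from separator theorems, and grow at least like the square root of the number of vertices~\cite{BBKP,FKLL}. For $m=2$, Gonz\'alez Hermosillo de la Maza and Mohar~\cite{GM} showed that $c_2(G)\le 3$ for planar graphs. Lehner and Sun~\cite{LS} obtained the same bound on the projective plane, torus, and Klein bottle, motivated by the general question of which bounds on $c$ survive in the $m$-cops-move game.

The number of paths guarded in Andreae's strategy grows with the excluded minor, so one might expect the number of moves needed per turn to grow as well. We show that two moves are always enough.

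\begin{theorem}\label{thm:main}
For every $t$ there is a $k$ such that every connected graph $G$ with no $K_t$ minor satisfies $c_2(G)\le k$.
\end{theorem}

The proof gives $k=O(h^2)$, where $h=h(t)$ is the constant in the graph minor structure theorem. We do not try to optimise this, and we make no claim about $c_1$. At the level of boundedness, Theorem~\ref{thm:main} answers the question above completely for all $m\ge 2$ and for two broad families of graph classes.

\begin{corollary}\label{cor:classes}
Let $\mathcal G$ be a class of graphs which is closed under taking minors or under subdividing edges, and let $m\ge 2$. The following are equivalent for the class of connected members of $\mathcal G$.
\begin{enumerate}
\item The cop number $c$ is bounded.
\item The $m$-cops-move cop number $c_m$ is bounded.
\item Some complete graph is excluded as a minor.
\end{enumerate}
\end{corollary}

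Our strategy confines the robber to smaller and smaller discs in a surface supplied by the structure theorem. Each disc is bounded by shortest paths which start at the vortices, so that one distance function, the \emph{level}, governs all of them. The main observation is that the contour lines of this function cut out a bounded number of disjoint \emph{strips} from the disc. Each strip touches at most two of the paths and separates its lower end from its upper end. Thus only the two guards of the robber's current strip have to move, however many paths there are. Every other guard waits at the one end of its strip through which the robber could enter.

To make progress we also need turns on which one of the two moves is unused. We obtain them by adapting the wide shadows and bypaths of~\cite{GM}. Two further ideas come from~\cite{LS}: we choose extremal shortest paths to exclude bypaths on one side, and we use that two guards cannot both be kept busy if no vertex lies on a bypath of both paths. The unused moves let reserve cops sweep through the levels until they can take over a smaller disc.

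We also use several standard tools. These are tree--cotree decompositions~\cite{Eppstein}, shortest paths ending at vortices as separators~\cite{AG}, and the orientable double cover, which was applied to this game in~\cite{CFJT}. The strips are a version of the Reeb graph of the level function.

\section{Preliminaries}

All graphs are finite. Throughout, $h$ is a positive integer, and the constants in $O(\cdot)$ are absolute.

\subsection{Cops and Robber Variants}

The cops choose their starting vertices first, the robber chooses next, and then the two sides alternate. In a turn the robber may move along one edge. Unless stated otherwise we play the $2$-cops-move game, so in the cops' turn at most two of them may move along one edge each.

A strategy leaves a turn \emph{spare} if it moves at most one cop in that turn. If a strategy leaves infinitely many turns spare, then additional cops can walk to any prescribed vertices without disturbing it. A set of vertices is \emph{occupied} if there is a cop on each of its vertices.

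\subsection{Near Embeddings}

An \emph{$h$-near embedding} of a graph $G$ consists of a set $A$ of at most $h$ vertices, a closed connected surface of Euler genus at most $h$, and edge-disjoint subgraphs $G_0,G_1,\dots,G_n$ with union $G-A$. Writing $\Omega_i=V(G_i)\cap V(G_0)$ for $i\ge 1$, we require the following.
\begin{itemize}
\item Any two of $G_1,\dots,G_n$ meet only in vertices of $G_0$.
\item The graph $G_0$ is drawn in the surface. There are $n$ closed discs with disjoint interiors such that the $i$-th disc meets the drawing exactly in $\Omega_i$, which lies on its boundary.
\item Each $G_i$ with $i\ge 1$ is a cell or a vortex. A \emph{cell} has $|\Omega_i|\le 3$. A \emph{vortex} has a path decomposition $(B_1,\dots,B_s)$ with $w_j\in B_j$ and $|B_j\cap B_{j+1}|\le h$, where $w_1,\dots,w_s$ are the vertices of $\Omega_i$ in their order around the disc.
\item There are at most $h$ vortices, and they are pairwise disjoint.
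\end{itemize}
The \emph{parts} of the near embedding are the vertex sets of the cells and the bags of the vortices. The \emph{boundary} of a cell $G_i$ is $\Omega_i$, and the boundary of a bag is
\[
\partial B_j=\{w_j\}\cup (B_j\cap B_{j-1})\cup(B_j\cap B_{j+1}),
\]
where $B_0=B_{s+1}=\emptyset$. The boundary $\partial Y$ of a part $Y$ has at most $2h+1$ vertices, and all neighbours of $Y\setminus\partial Y$ lie in $Y\cup A$.

A \emph{separation} of $G$ is a pair $(U,W)$ with $U\cup W=V(G)$ and no edge between $U\setminus W$ and $W\setminus U$. Its \emph{order} is $|U\cap W|$. A \emph{tangle of order $\theta$} is a set $\mathcal T$ of separations of order less than $\theta$ which contains one of $(U,W)$ and $(W,U)$ for each such separation, and which has no three members $(U_i,W_i)$ with $G[U_1]\cup G[U_2]\cup G[U_3]=G$. We use the structure theorem of Robertson and Seymour~\cite{RS16} in the following form, see~\cite{DKMW}.

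\begin{theorem}\label{thm:structure}
For every $t$ there is an $h$ with the following property. If $G$ has no $K_t$ minor and $\mathcal T$ is a tangle of order at least $h$ in $G$, then $G$ has an $h$-near embedding for which there is no $(U,W)\in\mathcal T$ such that $A\subseteq U\cap W$ and $W\setminus A$ is contained in a part.
\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lem:dichotomy}
Let $t$ and $h$ be as in Theorem~\ref{thm:structure}, and let $\theta=3h+2$. Let $G$ have no $K_t$ minor, and let $X$ be a set of $3\theta-2$ vertices of $G$. Then one of the following holds.
\begin{enumerate}
\item There is a separation $(U,W)$ of order less than $\theta$ with $|X\cap U|\ge\theta$ and $|X\cap W|\ge\theta$.
\item There is an $h$-near embedding of $G$ in which every part contains fewer than $\theta$ vertices of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
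If the first statement fails, then the separations $(U,W)$ of order less than $\theta$ with $|X\cap U|<\theta$ form a tangle $\mathcal T$, since three such sets $U$ cannot cover $X$. Apply Theorem~\ref{thm:structure}. For a part $Y$, put $U=V(G)\setminus(Y\setminus\partial Y)$ and $W=Y\cup A$. The separation $(U,W)$ has order at most $3h+1$ and is not in $\mathcal T$. Hence $(W,U)\in\mathcal T$, which gives $|X\cap Y|<\theta$.
\end{proof}

\subsection{Framed Graphs}

It is convenient to play on a tidier version of a nearly embedded graph. Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and Euler characteristic $\chi(\Sigma)\ge 2-4h$. Fix a triangulation of $\Sigma$ in which parallel edges are allowed but loops are not, and call its vertices \emph{nodes}. An \emph{$h$-framed graph} is a connected graph $H$ which is the union of the following graphs.
\begin{itemize}
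\item For each triangle $f$ there is a connected graph $H_f$ which contains the three corners of $f$ and no other node.
\item For each component of $\partial\Sigma$, with nodes $w_1,\dots,w_s$ in cyclic order, there is a \emph{vortex} which contains these nodes and no others. It has a path decomposition $(B_1,\dots,B_s)$ with $w_j\in B_j$ and $|B_j\cap B_{j+1}|\le h$. We call $B_j$ the \emph{bag of $w_j$}, and define $\partial B_j$ as before.
\end{itemize}
These graphs are required to be edge-disjoint and to meet only in nodes. The edges of the triangulation need not be edges of $H$.

We say that the robber is \emph{trapped} if he is caught, or is in some $H_f$ while the corners of $f$ are occupied, or is in a bag $B$ while $\partial B$ is occupied.

\begin{lemma}\label{lem:frame}
Suppose that $k$ cops can trap the robber in every $h$-framed graph. Let $G$ be a connected graph with an $h$-near embedding. Then $k+h$ cops can either catch the robber in $G$, or reach a position in which he is in a part $Y$ while $A\cup\partial Y$ is occupied.
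\end{lemma}

\begin{proof}
We construct a framed graph $H$. If the surface is non-orientable, pass to its orientable double cover, lifting $G_0$ and taking two copies of every cell and vortex. In either case we obtain a graph $H'$ with a covering map $\pi\colon H'\to G-A$. It is nearly embedded, with at most $2h$ vortices, in an orientable surface of Euler genus at most $2h$.

In the disc of each cell, draw a triangle through the boundary vertices of the cell, using new vertices for any missing corners. In the disc of each vortex, draw a cycle through $w_1,\dots,w_s$ and delete its interior; if $s<3$, first append new vertices with singleton bags. If there is no vortex, create one on three new vertices. The remaining surface $\Sigma$ has $\chi(\Sigma)\ge 2-4h$.

Extend the drawing to a loopless triangulation of $\Sigma$ by adding vertices and edges outside the triangles of the cells. Assign each cell to its triangle, and each edge in the lift of $G_0$ to a triangle containing it. Let $H_f$ consist of the corners of $f$ and everything assigned to $f$. Extend $\pi$ arbitrarily to the new vertices, as a map into $V(G)$.

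Finally we add new paths of length $|V(G)|+1$. We add enough of them to each $H_f$ to make it connected. In each bag $B_j$ we add one from $w_j$ to every other vertex of the bag, and put its inner vertices into $B_j$. The result is an $h$-framed graph $H\supseteq H'$. Since $G$ is connected, $\pi$ extends along the new paths so that adjacent vertices have equal or adjacent images.

Now let $h$ cops occupy $A$. From then on the robber's walk lies in $G-A$ and lifts to $H'$. The other $k$ cops play a trapping strategy on $H$ against this lift, each standing at the image under $\pi$ of its position in $H$. This moves at most two cops per turn. If the lifted robber is caught, so is the real one. If he is trapped otherwise, then he is in a copy of a cell or bag whose boundary is occupied, and applying $\pi$ gives the required position.
\end{proof}

\section{Territories and Strips}

In this section and the next, $H$ is an $h$-framed graph and $p=8h$.

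The \emph{level} $\ell(v)$ of a vertex $v$ of $H$ is its distance from the union of the vortices. A path in $H$ is \emph{ascending} if the level increases by one along each edge. An edge of the triangulation, directed from $u$ to $v$, is \emph{tight} if for some triangle $f$ containing it, $H_f$ contains an ascending path from $u$ to $v$ with no inner node. A \emph{tight walk} is a walk along tight edges.

Every ascending path between two nodes gives a tight walk through the nodes on it. Applying this to a shortest path from the vortices, we see that every node is the end of a tight walk which starts on $\partial\Sigma$.

We order the tight walks from $\partial\Sigma$ to a given node lexicographically. Two walks with different first edges are compared by an arbitrary fixed order on the edges. Otherwise they first differ after arriving at some node by the same edge $e$, and the earlier walk is the one whose next edge comes first in the counter-clockwise order after $e$. The \emph{root path} of a node is the earliest tight walk from $\partial\Sigma$ to it. At an inner node of a root path, the edges \emph{on the right} are those strictly between the incoming and the outgoing edge in counter-clockwise order.

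\begin{lemma}\label{lem:right}
The root paths form a forest $F$ in which each component has exactly one node on $\partial\Sigma$. If $w$ is an inner node of the root path of $w'$, then no tight walk from $w$ to $w'$ begins with an edge on the right of this root path.
\end{lemma}

\begin{proof}
Replacing an initial segment of a walk by an earlier walk to the same node gives an earlier walk. Hence initial segments of root paths are root paths, which proves the first claim. A walk as in the second claim, appended to the root path of $w$, would be earlier than the root path of $w'$.
\end{proof}

Let $D$ be the dual graph whose vertices are the triangles and whose edges are the edges of the triangulation outside $F\cup\partial\Sigma$. It has maximum degree at most $3$.

Let $T$ be a subtree of $D$. A \emph{gate} of $T$ is an edge of $D$ which is not in $T$ but has an end in $T$. A gate with both ends in $T$ is counted twice. We call $T$ a \emph{territory} if it has at most $p$ gates. Viewing the gates as edges of the triangulation, the \emph{fence} of $T$ is the union of the gates and the root paths of their end nodes.

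\begin{lemma}\label{lem:disc}
The graph $D$ is connected, and each of its spanning trees is a territory. If $\Sigma$ is cut along the fence of a territory $T$, then the triangles of $T$ form a component $\Delta=\Delta(T)$, which is a disc. Its boundary consists of at most $p$ gates, at most $2p$ subpaths of root paths, and subpaths of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Cutting a surface along a forest in which each component meets the boundary in one point does not change its homeomorphism type. After cutting $\Sigma$ along $F$, all nodes lie on the boundary, so the surface deformation retracts onto $D$. Hence $D$ is connected, and a spanning tree omits $1-\chi(\Sigma)<4h$ of its edges. It therefore has at most $p$ gates.

For the same reason, once we have cut along the fence of $T$, cutting along the rest of $F$ changes neither the components nor their homeomorphism types. After both cuts the triangles of $T$ are glued only along the edges of the tree $T$, so they form a disc.

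Now walk around $\partial\Delta$. Suppose we reach a node by going up an edge of $F$. This node is not on $\partial\Sigma$, and it lies on the root path of an end of a gate, so the fence has a second edge there. Hence we continue along a gate or go further up. After an edge of $\partial\Sigma$ we cannot go down. So between two consecutive gates we first go down, then follow $\partial\Sigma$, and then go up, where each stage may be empty. If there are no gates, the fence is empty and $\partial\Delta=\partial\Sigma$.
\end{proof}

Fix a territory $T$. The maximal subpaths of $\partial\Delta$ which go only up or only down along $F$ are the \emph{sides} of $T$. The sides and the gates on $\partial\Delta$ are its \emph{segments}, so there are at most $3p$ segments. A node of the fence may give rise to several points of $\partial\Delta$. When we speak of a node of a side $P$, we always mean the point on $P$.

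Extend $\ell$ from the nodes to a function $\lambda\colon\Sigma\to\mathbb R$ which is affine on each triangle. It is monotone on each segment and zero on $\partial\Sigma$. For $y\in\mathbb Z+\frac12$, the set $\lambda^{-1}(y)\cap\Delta$ is a disjoint union of closed curves and arcs. We call these arcs the \emph{contours at height $y$}. Each contour joins two distinct segments, and has larger values of $\lambda$ along one side and smaller values along the other.

For segments $P$ and $Q$, let $Y(P,Q)$ be the set of heights of the contours joining them. If $|Y(P,Q)|\ge2$, write $a-\frac12$ and $b+\frac12$ for its least and greatest element. The closed part of $\Delta$ between the contours from $P$ to $Q$ at these two heights is the \emph{strip} of $P$ and $Q$, and $[a,b]$ is its \emph{range}; see Figure~\ref{fig:strip}. Removing the strip from $\Delta$ leaves two components. The one adjacent to the lower contour is \emph{below} the strip, and the other is \emph{above} it.

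\begin{figure}
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\fill[gray!20] (0,0.5) .. controls (2,0.1) and (5,0.9) .. (7,0.5) -- (7,2.7) .. controls (5,3.1) and (2,2.3) .. (0,2.7) -- cycle;
\draw[very thick] (0,0) -- (0,3.2) node[above] {$P$};
\draw[very thick] (7,0) -- (7,3.2) node[above] {$Q$};
\draw[dashed] (0,0.5) .. controls (2,0.1) and (5,0.9) .. (7,0.5) node[right] {$a-\frac12$};
\draw[dashed] (0,2.7) .. controls (2,2.3) and (5,3.1) .. (7,2.7) node[right] {$b+\frac12$};
\fill (3.5,1.6) circle (2pt) node[right=2pt] {robber};
\fill (0,1.6) circle (2.5pt) node[left=2pt] {guard};
\fill (7,1.6) circle (2.5pt) node[right=2pt] {guard};
\node at (3.5,0.05) {below};
\node at (3.5,3.15) {above};
\end{tikzpicture}
\caption{The strip of two sides $P$ and $Q$. Its guards stay at level $a$ while the robber is below it, and at level $b$ while he is above it.}
\label{fig:strip}
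\end{figure}

\begin{lemma}\label{lem:strips}
\begin{enumerate}
\item Distinct strips are disjoint.
\item On each side, at most $3p+1$ nodes lie in no strip.
\item If two sides have a strip, then one of them has $\Delta$ on its right when traversed upwards.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $\Delta$ between two contours from $P$ to $Q$ is a disc bounded by these contours, an interval of $P$, and an interval of $Q$. Any contour inside it must therefore join $P$ to $Q$.

If two distinct strips met, then a bounding contour of one would lie inside the other. That contour would join two different pairs of segments, which is impossible. This proves the first claim.

The same observation shows that $Y(P,Q)$ consists of consecutive half-integers, because a contour starts from $P$ at every intermediate height. So the half-integer heights on a side $P$ are partitioned into at most $3p$ intervals $Y(P,Q)$. A node of $P$ at level $i$ lies in a strip whenever $i-\frac12$ and $i+\frac12$ belong to the same interval. This proves the second claim.

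Finally, as we walk around $\partial\Delta$, we cross a contour upwards at one of its ends and downwards at the other. This proves the third claim.
\end{proof}

To locate the robber, we draw $H$ in $\Sigma$, with crossings allowed. Nodes are drawn at themselves.

Let $v$ be a vertex of $H_f$ which is not a node, and let $i$ be the integer in $\lambda(f)$ nearest to $\ell(v)$. We draw $v$ at an interior point of $f$ where $|\lambda-i|\le\frac14$. Edges of $H_f$ are drawn as straight segments in $f$.

A vertex of a vortex which is not a node is drawn at some node $w_j$ whose bag contains it. An edge of a vortex whose ends are drawn at $w_i$ and $w_j$, with $i\le j$, is drawn along $\partial\Sigma$ through $w_i,w_{i+1},\dots,w_j$.

A vertex of $H$ is \emph{forbidden} for $T$ if it is a node of the fence, or lies in the bag of a node of the fence on $\partial\Sigma$. A vertex is \emph{inside $T$} if it is not forbidden and is drawn in $\Delta$.

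\begin{lemma}\label{lem:drawing}
\begin{enumerate}
\item Every neighbour of a vertex inside $T$ is inside $T$ or forbidden.
\item An edge of $H$ meets at most one contour. If it meets a contour at height $y$, then it crosses it exactly once, from an end at level $y-\frac12$ on the side of smaller values to an end at level $y+\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $H_f$ can meet the fence only if one of its ends is a node of the fence. For an edge $uv$ of a vortex, the bags containing $u$ or $v$ form an interval. So if its drawing passes through $w_j$, then $u$ or $v$ lies in $B_j$. Hence an edge with no forbidden end avoids the fence, which proves the first claim.

Edges of vortices are drawn where $\lambda=0$, so they meet no contour. Along an edge of $H_f$ the function $\lambda$ is affine. At each end it is within $\frac14$ of the level of that end, truncated to the interval $\lambda(f)$. As the levels of the two ends differ by at most one, the second claim follows.
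\end{proof}

\section{Guarding Strategies}

We now show how to keep the robber inside a territory $T$. Some cops stand still on the \emph{posts} of $T$. These are the ends of the gates, the nodes of sides which lie in no strip, and the vertices of $\partial B_j$ for each node $w_j$ of the fence on $\partial\Sigma$. There are at most
\[
2p+2p(3p+1)+2p(2h+1)=O(h^2)
\]
posts.

The remaining cops are \emph{guards}. Each strip $S$ has one guard for each of its two segments which is a side, so there are $O(h^2)$ guards in total. Consider the guard of $S$ for the side $P$, and let $[a,b]$ be the range of $S$. Since $P$ consists of tight edges, there is an ascending path $\tilde P$ in $H$ through its nodes. The guard stays on the part of $\tilde P$ between levels $a$ and $b$, and we specify its position by its level.

For a vertex $v$ inside $T$ we define a set $I(v)$ of permitted levels for this guard. If $v$ is drawn below $S$, let $I(v)=\{a\}$. If it is drawn above $S$, let $I(v)=\{b\}$.

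Now let $v$ be drawn in $S$, and let $\bar\ell(v)$ be the integer in $[a,b]$ nearest to $\ell(v)$. For a node $w$ of $P$ in $S$, let $d_S(v,w)$ be the length of a shortest path from $v$ to $w$ which is drawn in $S$ and has no forbidden vertex other than $w$. If there is no such path, put $d_S(v,w)=\infty$. Define
\[
I(v)=\bigl\{\,i\in[a,b]\cap\mathbb Z : |i-\bar\ell(v)|\le1,\ \text{and } |i-\ell(w)|\le d_S(v,w)\text{ for all such } w\,\bigr\}.
\]
This is a wide shadow in the sense of~\cite{GM}, cut down to a window of three levels. It is an interval of integers, and it contains $\bar\ell(v)$ because
\begin{equation}\label{eq:lip}
|\bar\ell(v)-\ell(w)|\le|\ell(v)-\ell(w)|\le d_S(v,w).
\end{equation}
If $v$ and $v'$ are adjacent vertices inside $T$ which are both drawn in $S$, then the edge $vv'$ is drawn in $S$ by Lemma~\ref{lem:drawing}. Hence the corresponding endpoints of $I(v)$ and $I(v')$ differ by at most one.

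We say that the cops \emph{hold $T$} if the robber's vertex $r$ is inside $T$, the posts are occupied, and every guard is at a level in its set $I(r)$. The \emph{holding strategy} is as follows. After the robber's move, each guard whose level is not in its new set takes one step towards that set, unless some cop can catch the robber at once.

\begin{lemma}\label{lem:hold}
Suppose that the cops hold $T$ and that the robber moves from $v$ to $v'$. Then after the reply of the holding strategy, either the robber is trapped or the cops hold $T$. In the second case a guard moves only if $v$ is drawn in its strip, so at most two cops move.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:drawing}, an edge which crosses the lower contour of a strip with range $[a,b]$ has its end in the strip at level $a$. For the upper contour, this end is at level $b$.

Suppose first that $v'$ is forbidden. If $v'$ is a post, or lies in the bag of a node of the fence, the robber is trapped. Otherwise he has arrived at a node $w$ of a side $P$ in some strip $S$. If $v$ is drawn in $S$, then $d_S(v,w)=1$, so the guard of $S$ for $P$ is within one step of $w$ and catches him. If $v$ is drawn below $S$, then $\ell(w)=a$ and the guard is already on $w$. The same holds if $v$ is drawn above $S$.

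Otherwise $v'$ is inside $T$. Consider a guard of a strip $S$. There are four cases.
\begin{itemize}
\item Neither $v$ nor $v'$ is drawn in $S$. Then the edge $vv'$ avoids $S$, so $I(v')=I(v)$ and the guard does not move.
\item Only $v'$ is drawn in $S$, and $v$ is, say, below $S$. Then the guard is at level $a=\ell(v')\in I(v')$ and does not move.
\item Only $v$ is drawn in $S$, and $v'$ is, say, below $S$. Then $\ell(v)=a$, so the guard is at level $a$ or $a+1$ and can reach $I(v')=\{a\}$.
\item Both are drawn in $S$. Then the endpoints of the interval change by at most one, so one step suffices.
\end{itemize}
By Lemma~\ref{lem:strips}, $v$ is drawn in at most one strip, and this strip has at most two guards.
\end{proof}

It remains to find spare turns. The next lemma shows that the two guards of a strip cannot both be pinned to a single level.

\begin{lemma}\label{lem:nodouble}
Let $S$ be the strip of two sides, with range $[a,b]$ where $a<b$. Let $v$ be a vertex inside $T$ which is drawn in $S$. Then $|I(v)|\ge2$ for at least one of the two guards of $S$.
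\end{lemma}

\begin{proof}
Let $P$ be one of the two sides, and suppose that $I(v)=\{\bar\ell(v)\}$ for its guard. We claim that $v$ is an inner vertex of a \emph{bypath} of $P$. By this we mean an ascending path drawn in $S$ which joins two nodes of $P$ and has no forbidden inner vertex.

Since $a<b$, we may assume by symmetry that $\bar\ell(v)<b$. As $\bar\ell(v)+1\notin I(v)$, some node $w$ of $P$ in $S$ satisfies $|\bar\ell(v)+1-\ell(w)|>d_S(v,w)$. Together with~\eqref{eq:lip}, this gives
\[
d_S(v,w)=\bar\ell(v)-\ell(w).
\]
Since $d_S(v,w)\ge1$, we get $\bar\ell(v)>a$. Hence $\bar\ell(v)=\ell(v)$, and a path realising $d_S(v,w)$ is ascending from $w$ to $v$. We also have $\bar\ell(v)-1\notin I(v)$, so the same argument gives an ascending path from $v$ to a node $w'$ of $P$. This proves the claim.

Now suppose that the lemma fails, so that $v$ lies on a bypath of each of the two sides $P$ and $Q$. By Lemma~\ref{lem:strips} we may assume that $\Delta$ is on the right of $P$. Let the bypath of $P$ run from $w$ to $w'$. Both are inner nodes of $P$, since $P$ contains points at heights $a-\frac12$ and $b+\frac12$.

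The bypath gives a tight walk from $w$ to $w'$. Its first edge belongs to the triangle $f$ of $T$ through which the bypath leaves $w$. So this edge is either on the right of $P$ or is the next edge of $P$. Lemma~\ref{lem:right} excludes the first possibility. The other end of the edge is therefore a node of the fence, and so it is $w'$. Thus $w$ and $w'$ are corners of $f$ in $\Delta$, and $v$ is a vertex of $H_f$ which is not a node.

The bypath of $Q$ passes through $v$, so it enters and leaves $H_f$ at two different corners of $f$. One of these corners is $w$ or $w'$. This node is forbidden, so it must be an end of the bypath of $Q$. But the ends of that bypath are points of $Q$, whereas the corners $w$ and $w'$ of $f$ are inner points of $P$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:spare}
If the cops hold $T$ and follow the holding strategy, then either the robber is eventually trapped or infinitely many turns are spare.
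\end{lemma}

\begin{proof}
Suppose that the robber is never trapped and that from some time on two guards move in every turn. By Lemma~\ref{lem:hold}, the robber is then always in a strip. He cannot pass directly from one strip to another, since an edge meets at most one contour. So he stays in one strip $S$, which has two guards and a range $[a,b]$ with $a<b$.

Fix one of these guards. Let $[\alpha_n,\beta_n]$ be its interval after the robber's $n$-th move, and let $g_n$ be its level after the reply. If the guard moves up in turn $n$, then $g_n=\alpha_n$. If it moves down, then $g_n=\beta_n$.

The guard cannot move in one direction forever. Say that it moves up in turn $n$ and down in turn $n+1$. Then
\[
\beta_n\le\beta_{n+1}+1=g_n=\alpha_n,
\]
so the interval in turn $n$ is a singleton. Once the interval is a singleton, it remains one. Indeed, if $\alpha_n=\beta_n$ and the guard next moves up, then $\alpha_{n+1}=\beta_n+1\ge\beta_{n+1}$, and moving down is symmetric.

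So eventually the intervals of both guards are singletons. This contradicts Lemma~\ref{lem:nodouble}.
\end{proof}

\section{Proof of the Main Result}

We first use the spare turns to pass from a territory to a smaller one. The cops cannot chase the required guard positions, because these may move as fast as the robber does. Instead they sweep through the levels and wait for him.

\begin{lemma}\label{lem:sweep}
Let $H$ be an $h$-framed graph, and let $T$ be a territory. Suppose that the cops hold $T$, or that $T$ is a spanning tree of $D$. Let $T_1,\dots,T_s$, with $s\le4$, be territories which partition the triangles of $T$. Then, using $O(h^2)$ additional cops, the cops can trap the robber or reach a position in which they hold one of $T_1,\dots,T_s$.
\end{lemma}

\begin{proof}
If the cops hold $T$, they follow the holding strategy; otherwise they have nothing to guard. In either case we may assume that the robber is always drawn in a triangle of $T$ and that infinitely many turns are spare.

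For an integer $j\ge0$, \emph{formation $j$} is the following set of $O(h^2)$ vertices. It contains all posts of $T_1,\dots,T_s$. For each guard of each $T_i$, with path $\tilde P$ and range $[a,b]$, it also contains three vertices of $\tilde P$: those at level $a$, at level $b$, and at the level in $[a,b]$ nearest to $j$.

The additional cops use the spare turns to occupy formation $0$. Once formation $j$ is occupied, they keep it while a second team occupies formation $j+1$, and only then release it. They stop as soon as the robber's level equals the number of a completely occupied formation.

This must happen. The robber's level changes by at most one per move, so until then it stays larger than the number of the latest completed formation. That is impossible once this number is the maximum level in $H$.

So suppose that formation $j$ is occupied and $\ell(r)=j$. The robber is drawn in a triangle of some $T_i$. Assume first that $r$ is forbidden for $T_i$. Then $r$ is a post, or lies in the bag of a node of the fence, or is a node of a side in a strip whose range contains $j$. In the last case $r$ belongs to formation $j$, so in all three cases the robber is trapped.

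Otherwise $r$ is inside $T_i$. For each guard of $T_i$, the set $I(r)$ contains $a$, $b$, or $\bar\ell(r)$, according to whether $r$ is drawn below, above, or in its strip. Formation $j$ provides a cop at each of these levels. Hence the cops hold $T_i$, and all cops not needed for this return to the reserve.
\end{proof}

\begin{proposition}\label{prop:trap}
In every $h$-framed graph, $O(h^2)$ cops can trap the robber in the $2$-cops-move game.
\end{proposition}

\begin{proof}
We assume throughout that the robber has not yet been trapped. By Lemma~\ref{lem:disc}, a spanning tree of $D$ is a territory, and by Lemma~\ref{lem:sweep} with $s=1$ the cops can come to hold it.

Suppose that they hold a territory $T$ with more than one triangle. Choose a triangle $f$ of $T$ which is incident with a gate, or any triangle if there is no gate. The single triangle $f$ has at most three gates. Each of the at most three components of $T-f$ has one new gate, and does not inherit the gate at $f$ if there was one. So all of these trees are territories. By Lemma~\ref{lem:sweep} the cops can come to hold one of them, and it has fewer triangles than $T$. The same reserve can be used every time.

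Eventually the cops hold a single triangle $f$. They use spare turns to occupy its corners, together with $\partial B_j$ for every corner $w_j$ on $\partial\Sigma$. The robber is drawn in $f$, so he is in $H_f$ or in the bag of a corner of $f$. He is therefore trapped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ and $\theta$ be as in Lemma~\ref{lem:dichotomy}. The strategy proceeds in phases. At the start of a phase the cops occupy a set $X$ with $|X|\le3\theta-3$, and the robber is in a component $R$ of $G-X$. Initially $X=\emptyset$. We show that each phase ends with a capture or with a smaller component $R$.

The cops first occupy further vertices of $R$ and add them to $X$, until $|X|=3\theta-2$. If $R$ is exhausted, the robber is caught. Otherwise his component is now strictly smaller. The cops on $X$ stay in place for the rest of the phase, and we apply Lemma~\ref{lem:dichotomy}.

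If there is a separation $(U,W)$ as in that lemma, the cops occupy $U\cap W$. By symmetry we may assume that the robber is then in $U\setminus W$. Put $X'=(X\setminus W)\cup(U\cap W)$. Then
\[
|X'|\le(2\theta-2)+(\theta-1)=3\theta-3.
\]

Otherwise there is an $h$-near embedding in which every part contains fewer than $\theta$ vertices of $X$. By Lemma~\ref{lem:frame} and Proposition~\ref{prop:trap}, a further $O(h^2)$ cops can catch the robber, or reach a position in which he is in a part $Y$ while $A\cup\partial Y$ is occupied. Put $X'=(X\cap Y)\cup A\cup\partial Y$. Then
\[
|X'|\le(\theta-1)+h+(2h+1)\le3\theta-3.
\]

In both cases $X'$ is occupied, and the robber's component of $G-X'$ contains no vertex of $X$. It is therefore contained in his component of $G-X$. The cops outside $X'$ are released, and the next phase starts with $X'$ in place of $X$. As $G$ is finite, the robber is eventually caught. At no time are more than $O(h^2)$ cops in use.
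\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Since $c\le c_m\le c_2$, Theorem~\ref{thm:main} shows that the third statement implies the second, and the second implies the first.

Suppose that the third statement fails, and let $k$ be arbitrary. There is a connected cubic graph $J$ with $c(J)>k$~\cite{Andreae84}, and $J$ is a minor of some connected $G\in\mathcal G$. If $\mathcal G$ is closed under minors, then $J\in\mathcal G$ and we are done.

Otherwise $\mathcal G$ is closed under subdivision. As $J$ is cubic, $G$ contains a subdivision of $J$. Subdivide $G$ so that this subgraph becomes a graph $J'$ in which every edge of $J$ has been replaced by a path of the same length, and so that every other edge of $G$ becomes a path longer than the diameter of $J'$. The resulting graph $G'\in\mathcal G$ retracts onto $J'$. The cop number of a retract is at most that of the graph~\cite{BI}, and subdividing all edges equally often does not decrease the cop number~\cite{BI,JKT}. Hence $c(G')\ge c(J')\ge c(J)>k$.
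\end{proof}

\end{document}
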